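\documentclass[12pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Standard Models in Degree Four: a Short Proof]{A Short Proof of the Existence of Standard Models of del Pezzo Fibrations of Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

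\begin{abstract}
Kitagawa proved that a smooth del Pezzo surface of degree $4$ over the function field of a curve has a standard model, provided that the ground field is algebraically closed of characteristic $\neq2$. We give a short, self-contained proof. The model is again obtained by minimizing a discriminant. We control its singularities by factoring a matrix of rank one and by adding two inequalities for differential forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Del Pezzo fibrations are one of the three kinds of Mori fibre spaces in dimension three. A given generic fibre has many models over the base curve, and Corti \cite{Cor} asked for one whose fibres and singularities are as mild as possible. This paper treats his problem in degree four by elementary means.

\subsection{Standard models}

Let $C$ be a smooth irreducible curve over an algebraically closed field $k$, and let $K=k(C)$. A \emph{model} of a projective $K$-variety $X_K$ is a flat projective morphism $\pi:X\to C$ with generic fibre $X_K$.

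\begin{defi}
Let $X_K$ be a smooth del Pezzo surface of degree $\geq3$. A model $\pi:X\to C$ of $X_K$ is \emph{standard} if
\begin{enumerate}
\item the singularities of $X$ are terminal,
\item every fibre of $\pi$ is integral, and
\item $-K_X$ is Cartier and $\pi$-ample.
\end{enumerate}
\end{defi}

In degrees $1$ and $2$ one allows points of higher index. Corti constructed standard models in degree $\geq 2$ over $\bC$, using the minimal model program. Koll\'ar \cite{Kol1} treated degree $3$ in every characteristic, and Abban, Fedorchuk and Krylov \cite{AFK} treated degree $1$ in characteristic $\neq2,3$. Our aim is to reprove the result for degree $4$.

\begin{thm}[{\cite[Theorem 1.5]{Kit}}]\label{Main}
If $\chara k\neq2$, then every smooth del Pezzo surface of degree $4$ over $K$ has a standard model over $C$.
\end{thm}

\subsection{Semistable models}

A smooth del Pezzo surface of degree $4$ over $K$ is a complete intersection of two quadrics in $\bP^4_K$ \cite[III.3.5]{Kol3}. Following Koll\'ar's method, as Kitagawa does, we choose at each point of $C$ two equations whose discriminant vanishes to the least possible order. This also gives Kitagawa's theorem in higher dimensions.

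\begin{thm}[{\cite[Theorem 1.9]{Kit}}]\label{Main2}
Let $\chara k\neq2$ and $n\geq5$. Every smooth complete intersection of two quadrics $X_K\subset\bP^{n-1}_K$ has a model $\pi:X\to C$ such that
\begin{enumerate}
\item every fibre of $\pi$ is integral,
\item $-K_X$ is Cartier and $\pi$-ample, and
\item $X$ is regular in codimension $2$ and has only hypersurface singularities.
\end{enumerate}
\end{thm}

Most of the work in \cite{Kit} goes into two steps, and we replace both.

The first is regularity in codimension $2$. In \cite{Kit} it is checked on the six normal forms of non-normal intersections of two quadrics classified in \cite{LPS}. We observe that a singular locus of codimension $2$ would be a linear space, along which the Jacobian matrix has rank one. Factoring this matrix gives equations of smaller discriminant (Proposition \ref{R2}).

The second is terminality. In \cite{Kit} one case analysis produces anticanonical divisors (elephants) with isolated singularities, and another shows that suitable elephants are Du Val. One then applies \cite[Corollary 11]{Kol2}, a consequence of inversion of adjunction and the relative minimal model program. We bound discrepancies directly instead (Proposition \ref{Criterion}). To apply the bound, we only need to see that two coefficients of the equations do not both vanish (Proposition \ref{Terminal}). Thus the proof uses no elephants, no classification, no resolution of singularities and no minimal model theory.

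\subsection{Related works}

Minimizing an invariant is Koll\'ar's idea \cite{Kol1}. It was extended to pencils of quadrics by Tian \cite[Section 2.1]{Tia} and to a general setting in \cite{AFK}. The five weight systems that we use all occur in \cite{Kit}. So do the short arguments for Lemma \ref{Rank}, Proposition \ref{Integral} and Lemma \ref{Hyp}, and the normal form $x_1x_2+x_3^2$ of Section \ref{Calc}. We prove everything that we take from these papers.

Proposition \ref{Criterion} concerns points of type $cA$ and $cD$. It is known that isolated compound Du Val points are terminal; see \cite{Re2}, \cite[Remark 2.6]{Cor} and \cite{Kol2}. Ishii and Reguera \cite{IR} bound the discrepancies of such double points by means of jet schemes. Our contribution here is only the proof, which applies a standard inequality twice.

\section{Preliminaries}

From now on $\chara k\neq2$ and $n\geq5$. We write $R$ for the local ring of $C$ at a closed point, $t$ for a uniformizer, $\ord$ for the valuation, and a bar for reduction modulo $t$. Note that $k\subset R$.

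\subsection{The discriminant of two quadrics}

Let $f,g\in K[x_1,\ldots,x_n]$ be quadratic forms with symmetric matrices $A,B$. Let $D(f,g)$ be the discriminant of the binary form $\det(\lambda A+\mu B)$.

The discriminant of a binary form of degree $n$ is an integral polynomial in the coefficients, homogeneous of degree $2n-2$. A linear substitution $M$ multiplies it by $(\det M)^{n(n-1)}$. So if $(f',g')$ arises from $(f,g)$ by applying $\gamma\in GL_n(K)$ to the variables and $M\in GL_2(K)$ to the pair, then
\begin{equation}\label{Transform}
D(f',g')=(\det\gamma)^{4(n-1)}(\det M)^{n(n-1)}D(f,g).
\end{equation}

\begin{lem}[{cf.\ \cite[Proposition 2.1]{Re1}}]\label{Disc}
If $\{f=g=0\}\subset\bP^{n-1}_K$ is smooth of codimension $2$, then $D(f,g)\neq0$.
\end{lem}

\begin{proof}
Suppose $D(f,g)=0$. Over an algebraic closure of $K$, we may assume that $\mu^2$ divides $\det(\lambda A+\mu B)$ and that $A$ is diagonal. Then $g(p)=0$ for some nonzero $p\in\ker A$. This is clear if $\dim\ker A\geq2$. If $\ker A$ is spanned by $p$, it holds because the coefficient of $\lambda^{n-1}\mu$ is $g(p)$ times a nonzero constant. The intersection is singular at $p$.
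\end{proof}

\subsection{Discrepancies}\label{Discrep}

Let $X$ be a normal threefold over $k$ with $K_X$ Cartier. Let $E$ be a divisor over $X$, that is, a prime divisor on a normal variety $Y$ with a birational morphism to $X$. Since $Y$ is smooth at the generic point of $E$, rational functions and rational $3$-forms have an order of vanishing $v$ along $E$. The \emph{discrepancy} of $E$ is the integer $a(E)=v(\omega)$, where $\omega$ generates $\cO(K_X)$ at the generic point of the centre of $E$. It is unchanged by \'etale base change on $X$. The threefold $X$ is \emph{terminal} if $a(E)>0$ whenever the centre has codimension $\geq2$.

The following inequality is well known.

\begin{lem}\label{Log}
Nonzero rational functions $\varphi_1,\varphi_2,\varphi_3$ satisfy
$$v(d\varphi_1\wedge d\varphi_2\wedge d\varphi_3)+1\geq v(\varphi_1)+v(\varphi_2)+v(\varphi_3).$$
\end{lem}

\begin{proof}
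Write $\varphi_i=s^{m_i}u_i$, where $s$ is a local equation of $E$ and $v(u_i)=0$. Then $d\varphi_i/\varphi_i=m_i\,ds/s+du_i/u_i$. Since $ds\wedge ds=0$, the wedge product of these three forms has at most a simple pole along $E$.
\end{proof}

In particular, $a(E)>0$ if the centre has codimension $\geq2$ and meets the smooth locus of $X$. To see this, apply the lemma to local coordinates at a general point of the centre, two of which vanish on the centre.

\section{Stability of pairs of quadrics over a DVR}

Fix a smooth complete intersection of two quadrics $X_K\subset\bP^{n-1}_K$. Consider all pairs of quadratic forms $f,g\in R[x_1,\ldots,x_n]$ whose zero scheme in $\bP^{n-1}_K$ is isomorphic to $X_K$. Such pairs exist, by clearing denominators. By Lemma \ref{Disc}, $\ord D(f,g)$ is a nonnegative integer for each of them, so it attains a minimum.

\begin{defi}
A pair $(f,g)$ attaining this minimum is \emph{semistable}. We then call $X=\{f=g=0\}\subset\bP^{n-1}_R$ a \emph{semistable model} of $X_K$.
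\end{defi}

By \eqref{Transform}, the actions of $GL_n(R)$ and $GL_2(R)$ preserve semistability. We use them freely.

A \emph{weight system} is a nonzero vector $\rho=(w_1,\ldots,w_n)\in\bZ_{\geq0}^n$. Put $|\rho|=\sum w_i$, and let $\val_\rho(f)$ be the exponent of the largest power of $t$ dividing $f(t^{w_1}x_1,\ldots,t^{w_n}x_n)$.

\begin{prop}
For a semistable pair $(f,g)$ and any weight system $\rho$,
\begin{equation}\label{Stab}
\val_\rho(f)+\val_\rho(g)\leq\frac4n|\rho|<|\rho|.
\end{equation}
\end{prop}

\begin{proof}
Substitute $t^{w_i}x_i$ for $x_i$, and divide the two forms by $t^{\val_\rho(f)}$ and $t^{\val_\rho(g)}$. The new pair has coefficients in $R$ and still defines $X_K$. By \eqref{Transform}, $\ord D$ changes by
$$4(n-1)|\rho|-n(n-1)\bigl(\val_\rho(f)+\val_\rho(g)\bigr),$$
and this is nonnegative by minimality.
\end{proof}

\section{Properties of semistable models}

Let $X=\{f=g=0\}\subset\bP^{n-1}_R$ be a semistable model, with central fibre $X_0=\{\bar f=\bar g=0\}\subset\bP^{n-1}_k$.

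\subsection{The central fibre}

\begin{lem}\label{Rank}
Every nontrivial $k$-linear combination of $\bar f$ and $\bar g$ has rank $\geq3$.
\end{lem}

\begin{proof}
A form of rank $\leq2$ is divisible by a linear form. So if the lemma fails, we may assume that $x_1$ divides $\bar f$. Then $\rho=(1,0,\ldots,0)$ violates \eqref{Stab}.
\end{proof}

\begin{prop}\label{Integral}
The fibre $X_0$ is an integral complete intersection of two quadrics.
\end{prop}

\begin{proof}
By Lemma \ref{Rank}, $\bar f$ and $\bar g$ are irreducible and not proportional. Hence $X_0$ is a complete intersection of degree $4$, and it has no embedded components. If it is not integral, it has a reduced irreducible component $Z$ of degree $1$ or $2$.

In degree $1$ we may take $Z=\{x_1=x_2=0\}$, and $\rho=(1,1,0,\ldots,0)$ violates \eqref{Stab}. In degree $2$, $Z$ is a quadric in a hyperplane. On this hyperplane $\bar f$ and $\bar g$ are scalar multiples of the equation of $Z$. So a nontrivial combination of them vanishes on the hyperplane, contrary to Lemma \ref{Rank}.
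\end{proof}

It follows that $f,g,t$ is a regular sequence at each point of $X_0$. Thus $X$ is flat over $R$, and it is an integral complete intersection. By adjunction, its dualizing sheaf is $\cO_X(4-n)$.

\subsection{The singular locus}

\begin{prop}\label{R2}
The scheme $X$ is regular in codimension $2$. In particular it is normal.
\end{prop}

\begin{proof}
The scheme $X$ is regular along $X_K$, and at every regular point of the Cartier divisor $X_0$. So if the claim fails, $X$ and $X_0$ are both singular along a prime divisor $\Gamma$ of $X_0$. By Bertini's theorem, a general $\bP^3\subset\bP^{n-1}_k$ cuts $X_0$ in an integral curve, which is singular at the $\deg\Gamma$ points of $\Gamma\cap\bP^3$. This curve has arithmetic genus $1$, so it has at most one singular point. Hence $\Gamma$ is a linear space, and we may take its ideal to be $I=(t,x_1,x_2,x_3)$.

Put $S=k[x_4,\ldots,x_n]$. Modulo $I^2$ we have
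$$f\equiv a_0t+a_1x_1+a_2x_2+a_3x_3,\qquad g\equiv b_0t+b_1x_1+b_2x_2+b_3x_3,$$
where $a_0,b_0\in S$ are quadratic forms and the other $a_i,b_i\in S$ are linear forms. These six linear forms are not all zero. Otherwise $\bar f$ and $\bar g$ would be forms in $x_1,x_2,x_3$, and some nontrivial combination of them would have rank $\leq2$. So we may assume $b_1\neq0$.

Since $X$ is singular along $\Gamma$, the vectors $(a_i)$ and $(b_i)$ are proportional over the fraction field of $S$. Write $b_i=qc_i$, where $q=\gcd(b_0,\ldots,b_3)$. As the $c_i$ have no common factor, $a_i=pc_i$ for some $p\in S$. Therefore
$$f\equiv p\ell,\quad g\equiv q\ell\pmod{I^2},\qquad\text{where }\ \ell=c_0t+c_1x_1+c_2x_2+c_3x_3.$$
Since $q$ divides $b_1$, it is a nonzero constant or a linear form.

If $q$ is constant, then so is $p=qa_1/b_1\in S$. Subtracting a multiple of $g$ from $f$, we get $f\in I^2$ and $g\in I$. Then $\rho=(1,1,1,0,\ldots,0)$ violates \eqref{Stab}.

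If $q$ is linear, then $\ell$ is a linear form over $R$ and $c_1\in k^\times$. Taking $\ell$ as the new coordinate $x_1$ preserves $I$ and gives $f,g\in(x_1)+I^2$. Then $\rho=(2,1,1,0,\ldots,0)$ violates \eqref{Stab}.

Normality follows from Serre's criterion.
\end{proof}

Let $P$ be a closed singular point of $X$. Choose coordinates in which $P=[0:\cdots:0:1]\in X_0$. In the chart $x_n=1$, the ideal of $P$ is $\fm=(t,x_1,\ldots,x_{n-1})$.

\begin{lem}\label{Hyp}
After applying an element of $GL_2(k)$ to $(f,g)$, we have $f\in\fm^2$ and $g\notin\fm^2$. In particular, $P$ is a hypersurface singularity.
\end{lem}

\begin{proof}
The images of $f$ and $g$ in $\fm/\fm^2$ are linearly dependent, so we may assume $f\in\fm^2$. If also $g\in\fm^2$, then \eqref{Stab} for $\rho=(1,\ldots,1,0)$ gives $4\leq4(n-1)/n$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Choose equations $f,g$ of $X_K$. Let $U\subset C$ be a dense open set on which their coefficients are regular and $D(f,g)$ is invertible. They define a family $X_U\to U$ that is semistable at every closed point of $U$.

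For each of the finitely many $c\in C\setminus U$, choose a semistable model over $\cO_{C,c}$ and extend it over a neighbourhood $U_c\subset U\cup\{c\}$ of $c$. After shrinking $U_c$, the isomorphism of its generic fibre with $X_K$ extends to an isomorphism with $X_U$ over $U_c\setminus\{c\}$. Gluing gives a proper morphism $\pi:X\to C$ that is a semistable model over the local ring of each closed point.

Flatness, (1) and (3) follow from the results of this section. Locally over $C$ we have $\cO(-K_X)\cong\cO_X(n-4)$. This gives (2) and shows that $\pi$ is projective.
\end{proof}

\section{Terminality of semistable threefolds}

We first bound the discrepancies of two kinds of double points. We then show that, for $n=5$, a semistable model has no other singularities.

\subsection{Discrepancies of double points}

A numerical subscript denotes a homogeneous part of a power series, and a letter subscript denotes a partial derivative.

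\begin{prop}\label{Criterion}
Let $X=\{F=0\}$ be a normal hypersurface in a smooth fourfold over $k$. Let $x,y,z,w$ be local coordinates on the fourfold at a closed point $P\in X$, and suppose that $F=F_2+F_3+\cdots$ satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $\rank F_2\geq2$;
\item[(D)] $F_2=x^2$ and $F_3(0,y,z,w)\equiv y^2z\pmod{(z,w)^2}$.
\end{enumerate}
Then $a(E)>0$ for every divisor $E$ over $X$ with centre $P$.
\end{prop}

\begin{proof}
\textbf{Step 1: completing the square.}
In case (A), make a linear change so that $F_2=x^2+y^2+q(z,w)$. In both cases we work in the henselization of the local ring of the fourfold at $P$. By the implicit function theorem, the equation $F_x=0$ has a solution $x=\varphi(y,z,w)$, which has order $\geq2$. Expanding in $x-\varphi$ gives
$$F=u\,(x-\varphi)^2+h(y,z,w),\qquad u(P)=1.$$
Here $h=F(\varphi,y,z,w)$ agrees with $F(0,y,z,w)$ in degrees $\leq3$. Take $\sqrt u\,(x-\varphi)$ as the new coordinate $x$.

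After passing to an \'etale neighbourhood of $P$, we may thus assume that $X$ is \'etale over
$$\{x^2+h=0\}\subset\bA^1\times T,$$
where $T$ is a smooth threefold with local coordinates $y,z,w$ at the image $o$ of $P$. Let $\fn$ be the maximal ideal of $\cO_{T,o}$. In case (A), $h_{yy}$ is a unit. In case (D),
\begin{equation}\label{Hyy}
h\in\fn^3\quad\text{and}\quad h_{yy}\equiv2z\pmod{\fn^2}.
\end{equation}
By adjunction, $\cO(K_X)$ is generated at $P$ by
$$\omega=\frac{dy\wedge dz\wedge dw}{x}.$$
Let $v$ be the order of vanishing along $E$, and put $a=a(E)=v(\omega)$. Since the centre is $P$, we have $v(y),v(z),v(w)\geq1$. Since $X$ dominates $T$, $v$ is finite on nonzero elements of $\cO_{T,o}$. In particular $v(x)=v(h)/2$ is finite.

\medskip\noindent
\textbf{Step 2: we may assume $v(h_{yy})\leq v(z)$.}
In case (A) this is clear. In case (D), we may replace $z$ by any $z'\in z+\fn^2$. This multiplies $\omega$ by a unit. It also preserves \eqref{Hyy}, which is a condition on the terms of $h$ of degree $\leq3$. Lemma \ref{Log}, applied to $y,z',w$, gives
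$$v(z')\leq v(x)+a+1.$$
So we can choose $z$ with $v(z)$ maximal in its class modulo $\fn^2$. By \eqref{Hyy}, the function $h_{yy}/2$, computed in the new coordinates, lies in this class. Hence $v(h_{yy})\leq v(z)$.

\medskip\noindent
\textbf{Step 3: two inequalities.}
On $X$ we have $2x\,dx=-dh$, so
$$dx\wedge dz\wedge dw=-\tfrac12h_y\,\omega,\qquad dh_y\wedge dz\wedge dw=x\,h_{yy}\,\omega.$$
Note that $h_y\neq0$, because $h_{yy}\neq0$. Applying Lemma \ref{Log} to these two forms gives
\begin{align*}
v(h_y)+a+1&\geq v(x)+v(z)+v(w),\\
v(x)+v(h_{yy})+a+1&\geq v(h_y)+v(z)+v(w).
\end{align*}
In the sum, $v(x)$ and $v(h_y)$ cancel. By Step 2,
$$2(a+1)\geq2v(z)+2v(w)-v(h_{yy})\geq v(z)+2v(w)\geq3.$$
Therefore $a>0$.
\end{proof}

\subsection{Local equations at singular points}\label{Calc}

\begin{prop}\label{Terminal}
Let $X\subset\bP^4_R$ be a semistable model and $P$ a closed singular point. Then, near $P$, $X$ is a hypersurface satisfying condition {\rm(A)} or {\rm(D)} of Proposition \ref{Criterion}.
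\end{prop}

\begin{proof}
Choose $f,g$ as in Lemma \ref{Hyp}, set $x_5=1$, and expand in $k[[t,x_1,\ldots,x_4]]$:
$$f=f_2+f_3+\cdots,\qquad g=g_1+g_2+\cdots,\qquad g_1\neq0.$$
Both series have degree $\leq2$ in $x_1,\ldots,x_4$. Hence $t$ divides $f_j$ for $j\geq3$, and $f_2|_{t=0}=\bar f$.

The fourfold $\{g=0\}$ is regular at $P$, and $X$ is defined in it by the restriction $F$ of $f$. The quadratic part $F_2$ is the restriction of $f_2$ to the hyperplane $g_1=0$. If it has rank $\geq2$, then (A) holds.

Otherwise $f_2=g_1\ell+m^2$ for some linear forms $\ell,m$ in $t,x_1,\ldots,x_4$. Since $\rank\bar f\geq3$ by Lemma \ref{Rank}, the forms $g_1,\ell,m$ are linearly independent modulo $t$. Homogenizing them, with $tx_5$ in place of $t$, gives three linear forms over $R$ which we may take as the coordinates $x_1,x_2,x_3$, keeping $x_5$. Thus we may assume
$$g_1=x_1,\qquad f_2=x_1x_2+x_3^2.$$

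Let $\alpha$ be the coefficient of $tx_4^2$ in $f$, and $\beta$ the coefficient of $x_4^2$ in $g$. Consider $\rho=(1,1,1,0,0)$, which gives weight $1$ to $t,x_1,x_2,x_3$ and weight $0$ to $x_4$. The only possible term of weight $\leq1$ in $f$ is $\alpha tx_4^2$. The only possible term of weight $0$ in $g$ is $\beta x_4^2$. If both vanished, we would have $\val_\rho(f)+\val_\rho(g)\geq3$, contrary to \eqref{Stab}. Hence $(\alpha,\beta)\neq(0,0)$.

The functions $t,x_2,x_3,x_4$ are local coordinates on $\{g=0\}$, and there $x_1=-g_2|_{x_1=0}$ up to terms of degree $\geq3$. So
$$F_2=x_3^2,\qquad F_3=(f_3-x_2g_2)|_{x_1=0}.$$
Since $t$ divides $f_3$, it follows that
$$F_3|_{x_3=0}\equiv x_4^2\,(\alpha t-\beta x_2)\pmod{(t,x_2)^2}.$$
Put $x=x_3$, $y=x_4$ and $z=\alpha t-\beta x_2$, and choose $w\in\{t,x_2\}$ not proportional to $z$. Then (D) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
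Write $X_K$ as an intersection of two quadrics in $\bP^4_K$, and let $\pi:X\to C$ be the model built in the proof of Theorem \ref{Main2}. Its fibres are integral, $-K_X$ is Cartier and $\pi$-ample, and $X$ is a normal threefold with isolated singularities.

Let $E$ be a divisor over $X$ whose centre has codimension $\geq2$. If the centre meets the smooth locus, then $a(E)>0$ by Section \ref{Discrep}. Otherwise the centre is a closed singular point, and $a(E)>0$ by Propositions \ref{Terminal} and \ref{Criterion}. Hence $X$ is terminal, and $\pi$ is a standard model.
\end{proof}

\end{document}
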